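# On the Success Probability of Quantum Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measure-many quantum finite automata of Kondacs and Watrous do not admit error reduction, so every regular language has an optimal success probability of its own. We prove that this probability is uncomputable, and that it cannot even be approximated. For every sufficiently small fixed $\beta>0$, it is undecidable whether a given regular language is accepted with probability $(1+\beta)/2$ or not even with probability $(1+\beta^{1+\gamma})/2$, where $\gamma>0$ is an absolute constant. This holds already for star-free languages that are known to be accepted with bounded error. As a consequence, the basic varieties defined by a fixed error bound close to $1/2$ have no effective equational description, and the size of their automata has no computable bound. The proof encodes entangled graph colouring into regular languages and rests on $\mathsf{MIP}^*=\mathsf{RE}$.

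## 1 Introduction

Algebraic language theory offers a standard route to decidability. One matches a class of regular languages with a class of finite algebras, describes these algebras by equations, and checks the equations on the algebra of a given language. Birkmann, Milius and Urbat [6] opened this route for *basic varieties*, i.e. classes that need only be closed under derivatives and homomorphic preimages, by matching them with pseudovarieties of lattice bimodules. Their motivating example is the class $\mathbf{RMM}$ of languages accepted with bounded error by the quantum finite automata of Kondacs and Watrous [15] (KWQFA). They suggest equations as a way towards deciding which languages these automata accept.

For most models of computation the choice of the error bound is immaterial. For KWQFA it matters: $\mathbf{RMM}$ is the union of the classes $\mathbf{RMM}_p$ of languages accepted with probability $p>1/2$, and these classes form an infinite hierarchy [2]. Ambainis and Freivalds [3] showed that for $p>7/9$ the class $\mathbf{RMM}_p$ consists of the languages of reversible automata, and that it is characterized by a forbidden pattern in the minimal automaton. Ambainis and Ķikusts [4] lowered $7/9$ to the exact threshold $0.7726\ldots$. They also developed a method that turns the search for the optimal probability into a quadratic optimization problem, and carried it out for several languages and patterns. Further restrictions were found in [1,5,8]. Golovkins, Kravtsev and Kravcevs [12] characterized the $\mathcal R$-trivial idempotent languages in $\mathbf{RMM}$ by linear inequalities.

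None of these works provides a procedure that determines the optimal probability of an arbitrary regular language. We show that no such procedure exists, even if a constant error is allowed.

**Inapproximability Theorem.** *There are constants $\beta_0,\gamma>0$ such that, for every fixed $0<\beta\le\beta_0$, no algorithm distinguishes the regular languages accepted by a KWQFA with probability $(1+\beta)/2$ from those that no KWQFA accepts with probability $(1+\beta^{1+\gamma})/2$.*

Thus $\mathbf{RMM}_p$ is decidable for $p>0.7726\ldots$ but undecidable for every $p$ sufficiently close to $1/2$. For these $p$, neither forbidden patterns nor effectively checkable equations can describe the class, or even approximate it. The theorem concerns the value of the success probability. It makes no claim about membership in the union $\mathbf{RMM}$, since all the languages we construct belong to that union. It also differs from the undecidability results for cut-points [7], where the quantum automaton is the input. Here the input is a deterministic automaton, and the quantum automaton is unknown and of unbounded size.

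The source of undecidability is the theorem $\mathsf{MIP}^*=\mathsf{RE}$ [14], in the form obtained for graph colouring by Culf and Mastel [11]; see also Harris [13]. A finite automaton has no built-in pair of separated players. Our key observation is that a loop of the minimal automaton creates one: averaging over the words of the loop yields measurements that commute with its letters. The letters then serve as one player and the averaged measurements as the other.

Several ingredients adapt earlier ideas. We use the ergodic decomposition of [3,5], the subword automata of [8], and the additivity of halting probabilities exploited in [12]. Forcing operators through their statistics is an instance of self-testing [17], and our gap amplification is in the spirit of XOR lemmas [10]. The only deep results we assume are Theorems 3.1 and 3.2 below. Proofs omitted from the main text are given in the appendix.

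## 2 Bias Functions

In this section we recall KWQFA and put their behaviour into a linear form. All Hilbert spaces are finite-dimensional. A *contraction* is an operator of norm at most $1$, an *observable* is a Hermitian contraction, and projections are orthogonal.

**Definition 2.1.** A *KWQFA* over $\Sigma$ consists of a finite set $Q$ of basis states, an initial state, a partition of $Q$ into accepting, rejecting and non-halting states, and a unitary $T_a$ on $\mathbb C^Q$ for each $a\in\Sigma\cup\{\vdash,\dashv\}$. On input $w$ it processes the word ${\vdash}w{\dashv}$. For each symbol $a$ it applies $T_a$ and then performs the projective measurement with the three outcomes given by the partition. It stops on the first two outcomes, and otherwise continues with the projected vector.

The automaton *accepts $L$ with probability $p$* if it accepts each word in $L$, and rejects each other word, with probability at least $p$. For $p>1/2$, the class of such languages is denoted by $\mathbf{RMM}_p$.

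The *bias function* of a KWQFA is $g(w)=\Pr[\text{accept }w]-\Pr[\text{reject }w]$. We say that $g$ *has bias $\beta$ on $L$* if $g\ge\beta$ on $L$ and $g\le-\beta$ outside $L$. Let $\operatorname{bias}(L)$ be the supremum of these $\beta$ over all KWQFA. The *optimal success probability* of $L$ is $(1+\operatorname{bias}(L))/2$.

**Definition 2.2.** A *contraction system* over $\Sigma$ consists of a Hilbert space $H$, a vector $\psi\in H$, a real number $g_0$, contractions $V_a$ and Hermitian operators $X_a$ for $a\in\Sigma$, and an observable $X_\dashv$, such that
$$|g_0|\le 1-\|\psi\|^2\qquad\text{and}\qquad \pm X_a\le 1-V_a^*V_a .$$
Put $V_\varepsilon=1$, $X_\varepsilon=0$, $V_{wa}=V_aV_w$ and $X_{wa}=X_w+V_w^*X_aV_w$. By induction, $\pm X_w\le1-V_w^*V_w$. The *behaviour* of the system is the function
$$g(w)=g_0+\langle\psi,(X_w+V_w^*X_\dashv V_w)\psi\rangle. \tag{2.1}$$

**Lemma 2.3.**

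1. *The bias functions are precisely the behaviours of contraction systems. A language lies in $\mathbf{RMM}_p$ iff some bias function has bias $2p-1$ on it.*
2. *The constant $1$ is a bias function. If the $g_i$ are bias functions and $\sum_i|t_i|\le1$, then so is $\sum_i t_ig_i$.*
3. *Each $\mathbf{RMM}_p$ is a basic variety.*

The next two lemmas are versions of tools from [3,5] and [8], respectively.

**Lemma 2.4.**

1. *For every contraction $V$, some projection lies in the closure of $\{V^n\mid n\ge1\}$.*
2. *Every closed monoid $S$ of contractions contains a projection $P$ that commutes with $S$, such that $SP$ is a compact group with neutral element $P$ and inversion $h\mapsto h^*$.*

**Lemma 2.5.** *Let $Y_1,\dots,Y_\ell\subseteq\Sigma$ with $\ell\le4$. There are contractions $V_a$, a unit vector $\psi$ and a projection $F$ such that $\langle V_w\psi,FV_w\psi\rangle$ is at least $10^{-8}$ if $w$ has a scattered subword in $Y_1\cdots Y_\ell$, and is $0$ otherwise.*

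Finally, the size of the alphabet does not affect success probabilities.

**Lemma 2.6.** *From a regular language $L$ one can compute a regular language $L'\subseteq\{0,1\}^*$ that lies in exactly the same classes $\mathbf{RMM}_p$ as $L$.*

## 3 Colouring Configurations

In this section we translate entangled graph colouring into the geometry of projections and contractions. The resulting *configurations* will model what a KWQFA can do on a single segment of its input.

An *instance* is a finite loopless graph with a rational probability distribution $\mu$ of full support on its edges. A *matrix colouring* assigns to each vertex $v$ three projections $E_v^1,E_v^2,E_v^3\in M_d(\mathbb C)$ with sum $1$, where $d$ is arbitrary but independent of $v$. With $\operatorname{tr}_d$ denoting the normalized trace, its *defect* is
$$\sum_{vv'}\mu(vv')\sum_{a}\operatorname{tr}_d(E_v^aE_{v'}^a).$$
We use the following result, which is the non-succinct version of the 3-colouring theorem of [11] in its assignment formulation.

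**Theorem 3.1 (Culf and Mastel [11]).** *There are a constant $\epsilon_0>0$ and an algorithm that maps each Turing machine to an instance with the following properties. If the machine halts, the instance has matrix colourings of arbitrarily small defect. Otherwise, all its matrix colourings have defect at least $\epsilon_0$.*

We call an instance *colourable* if it has the first property, and *far* if it has the second.

In the *colouring game* of an instance, an edge is drawn from $\mu$ and oriented at random, say as $(v,v')$. With probability $1/2$ both players are asked $v$ and must answer with equal colours from $\{1,2,3\}$. Otherwise they are asked $v$ and $v'$ and must answer with distinct colours. A *strategy* consists of a unit vector $\Psi$ in a Hilbert space and POVMs $(A_v^a)_a$ and $(B_v^b)_b$ such that every $A_v^a$ commutes with every $B_{v'}^b$. The answers $a,b$ to the questions $v,v'$ have probability $\langle\Psi,A_v^aB_{v'}^b\Psi\rangle$. In finite dimension, this is equivalent to the usual tensor product model [19].

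The game is synchronous, and for each question the consistency check accounts for half of its probability. Hence the rounding theorem for almost synchronous strategies applies, in the following form.

**Theorem 3.2 (Vidick [20]; Marrakchi and de la Salle [16]).** *If some strategy loses the colouring game with probability at most $\epsilon$, then some matrix colouring has defect $O(\epsilon^{1/4})$, with an absolute implied constant.*

In particular, there is an absolute constant $\epsilon_1>0$ such that on far instances every strategy loses with probability at least $\epsilon_1$.

**Notation 3.3.** Fix an instance. Let $a,b$ range over $\{1,2,3\}$ and $\sigma$ over the signs $\pm1$. Put $\chi_{ab}=1$ if $a=b$, and $\chi_{ab}=-1$ otherwise.

1. The *tokens* are $0$, $z$ and the triples $(v,a,\sigma)$. Let $J_v$ be the set of the six triples at the vertex $v$. Put $\alpha_0=1$, $\alpha_z=3/4$ and $\alpha_{(v,a,\sigma)}=1/2$.
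2. The set $W$ of *moves* consists of symbols $k_{v,a}$. We write $(v,b,\sigma)\cdot k_{v,a}=(v,b,\chi_{ab}\sigma)$, and $j\cdot\varepsilon=j$ for every token $j$.
3. The set $T$ of *tests* consists of the *global* tests $[v,a]$ and the *local* tests $[i,j,k]$ of the following three kinds:
   - (a) $i,j\in\{0,z\}\cup J_v$ and $k=\varepsilon$;
   - (b) $i,j\in J_v$ and $k=k_{v,a}$;
   - (c) $i=(v,a,+)$ and $j=(v',a,+)$ for an edge $vv'$, and $k=\varepsilon$.

   Put $J([v,a])=\{(v,b,+)\mid b=1,2,3\}$ and $J([i,j,k])=\{i,j\}\setminus\{0\}$.
4. A *type* is a triple $(\tau,0,\varepsilon)$ with $\tau\in T$, or a triple $(\tau,l,u)$ with $l\in J(\tau)$. In the latter case $u=\varepsilon$ if $\tau$ is global, and $u\in\{\varepsilon,k\}$ if $\tau=[i,j,k]$.

**Definition 3.4.** A *configuration* consists of a nonzero Hilbert space with

- a vector $\Omega$ of norm at most $1$;
- a projection $P_j$ for each token $j$, where $P_0=1$;
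- a contraction $U_k$ with $U_k\Omega=\Omega$ for each move $k$;
- an observable $G_\tau$ for each test $\tau$, which commutes with all $U_k$ if $\tau$ is global.

It is *unitary* if all $U_k$ are unitary. With $U_\varepsilon=1$, its *value function* on types is
$$f(\tau,l,u)=\langle U_uP_l\Omega,\;G_\tau U_uP_l\Omega\rangle .$$

We next write down the values produced by a perfect matrix colouring. In that case the vectors $P_j\Omega$ have the inner products $\Gamma$ listed below, and a local test $[i,j,k]$ is the reflection that negates $P_i\Omega$.

**Definition 3.5.** Let $\Gamma$ be the symmetric partial function on pairs of tokens given by
$$\Gamma(0,l)=\Gamma(l,l)=\alpha_l,\qquad \Gamma(z,(v,a,\sigma))=\frac{3-\sigma}{8},$$
$$\Gamma((v,a,\sigma),(v,b,\sigma'))=\frac{1+\sigma\sigma'\delta_{ab}}4,\qquad \Gamma((v,a,+),(v',a,+))=\frac14\quad\text{for edges }vv',$$
where $\delta_{ab}$ is the Kronecker symbol. The *target function* $m$ on types is given by
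$$m([v,a],0,\varepsilon)=1,\qquad m([v,a],(v,b,+),\varepsilon)=\frac{1+\chi_{ab}}4,$$
$$m([i,j,k],l,u)=\alpha_l-\frac{2\,\Gamma(i,l\cdot u)^2}{\alpha_i}.$$

All values of $m$ are multiples of $1/24$ in $[-1,1]$. The following two propositions show that $m$ separates colourable instances from far ones.

**Proposition 3.6.**

1. *For a colourable instance, $m$ is a limit of value functions of unitary configurations.*
2. *For every instance, $m/5$ is the value function of a unitary configuration.*

**Proposition 3.7.** *There is an absolute constant $\delta>0$ with the following property. For every far instance there are $\rho\in[0,1]$ and real weights $\omega_\theta$ on the types, with $\sum_\theta|\omega_\theta|\le1$, such that all value functions $f$ satisfy*
$$\Big|\sum_\theta\omega_\theta f(\theta)\Big|\le\rho,\qquad\text{whereas}\qquad\sum_\theta\omega_\theta m(\theta)\ge\rho+\delta .$$

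## 4 Languages of Rounds

In this section we turn an instance into a regular language. There are two obstacles. A language prescribes only the sign of a bias function, whereas $m$ has real values. It also prescribes that sign on all words, whereas $m$ describes only well-formed ones. We overcome the first obstacle with adjustable offsets and the second with subword detectors. Both reduce the bias, so we amplify the gap of Proposition 3.7 by multiplying the values of $N$ rounds.

Fix a multiple $D$ of $24$ with $D\ge4/\delta$. Given an instance and $N\ge1$, put $K=D^N$. We use the alphabet
$$\Sigma=W\cup C\cup T\cup\{+,-\}\cup O,$$
where $C=\{c_j\mid j\ne0\text{ a token}\}$ and $O=\{o_{i,+},o_{i,-}\mid1\le i\le2K\}$.

**Definition 4.1.** A *round* is a word $w\tau$ with $w\in(W\cup C)^*$ and $\tau\in T$. It is *well-formed* in the following cases:

1. $w\in W^*$. Its type is then $(\tau,0,\varepsilon)$.
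2. $\tau$ is global and $w\in W^*c_l^+W^*$ with $l\in J(\tau)$. Its type is then $(\tau,l,\varepsilon)$.
3. $\tau=[i,j,k]$ and $w\in W^*c_l^+u$ with $l\in J(\tau)$ and $u\in\{\varepsilon,k\}$. Its type is then $(\tau,l,u)$.

For a well-formed round $r$, we write $m(r)$ for the target value of its type.

**Definition 4.2.** Let $x\in\Sigma^*$.

1. The *offset* of $x$ is $n(x)=\sum_{i=1}^{2K}b_i$. Here $b_i\in\{1,-1\}$ is the sign of the first letter of $x$ from $\{o_{i,+},o_{i,-}\}$, and $b_i=0$ if there is no such letter.
2. The word $x$ is *complete* if erasing its letters from $O$ leaves $r_1\cdots r_N\sigma$, with rounds $r_i$ and $\sigma\in\{+,-\}$. It is *faulty* if it is complete and some $r_i$ is not well-formed.
3. Put $\varphi(x)=\sigma\prod_i m(r_i)$ if $x$ is complete and not faulty, and $\varphi(x)=0$ otherwise.

The language associated with the instance is
$$L_N=\{x\in\Sigma^*\mid x\text{ is not faulty and }n(x)+K\varphi(x)\ge1\}.$$

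Note that $K\varphi(x)$ is always an integer.

**Lemma 4.3.** *From the instance and $N$ one can compute a deterministic automaton for $L_N$ whose only cycles are self-loops. In particular, $L_N$ is $\mathcal R$-trivial and hence star-free.*

We now bound the bias of $L_N$ from both sides. Put $\kappa=10^{-10}$.

**Proposition 4.4.** *The language $L_N$ always lies in $\mathbf{RMM}$. If the instance is colourable, some bias function has bias $\kappa/(32NK)$ on $L_N$.*

**Proposition 4.5.** *If the instance is far, then $\operatorname{bias}(L_N)\le 2/(K(1+\delta)^N)$.*

The proof of Proposition 4.5 has three steps. The offsets force every automaton for $L_N$ to compute an approximate multiple of $\varphi$. Averaging over words of moves turns its action on a single round into a configuration. By Proposition 3.7, each round then loses a factor $1+\delta$ compared with $\varphi$.

## 5 The Inapproximability Theorem

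Relative to the common factor $1/K$, the lower bound of Proposition 4.4 decreases like $1/N$, while the upper bound of Proposition 4.5 decreases exponentially. This yields the main result.

**Theorem 5.1 (Inapproximability Theorem).** *There are constants $\beta_0\in(0,1)$ and $\gamma>0$ such that the following holds for all $0<\beta\le\beta_0$, with*
$$p=\frac{1+\beta}{2}\qquad\text{and}\qquad q=\frac{1+\beta^{1+\gamma}}{2}.$$
*There is an algorithm that maps each Turing machine to a deterministic automaton for a language $L\in\mathbf{RMM}$ such that*

1. *if the machine halts, then $L\in\mathbf{RMM}_p$;*
2. *if it does not halt, then $L\notin\mathbf{RMM}_q$.*

*The algorithm can be chosen to produce only $\mathcal R$-trivial languages, or to produce only languages over $\{0,1\}$.*

*Proof.* Choose $\gamma>0$ with $D^\gamma<1+\delta$, and put $t_N=\kappa/(32ND^N)$. The sequence $t_N$ decreases to $0$. By the choice of $\gamma$, there is an $N_0$ such that
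$$\frac{2}{D^N(1+\delta)^N}\le t_{N+1}^{\,1+\gamma}\qquad\text{for all }N\ge N_0 .$$
Put $\beta_0=t_{N_0}$. Given $\beta\le\beta_0$, fix $N\ge N_0$ with $t_{N+1}<\beta\le t_N$. Map a Turing machine to an instance by Theorem 3.1, and then to $L_N$ by Lemma 4.3. This language lies in $\mathbf{RMM}$, and
$$\begin{aligned}
\text{the machine halts}&\implies\text{some KWQFA has bias }t_N\ge\beta&&\text{(Proposition 4.4)},\\
\text{it does not halt}&\implies\operatorname{bias}(L_N)\le t_{N+1}^{\,1+\gamma}<\beta^{1+\gamma}&&\text{(Proposition 4.5)}.
\end{aligned}$$
Lemma 2.3(1) gives the two claims. For the binary alphabet, apply Lemma 2.6. $\square$

## 6 Equations and Automaton Size

In this section we draw three consequences. Throughout, $p$ and $q$ are as in Theorem 5.1, and languages are given by deterministic automata.

**Corollary 6.1.** *There is an $\epsilon>0$ such that no algorithm computes the optimal success probability of a regular language up to additive error $\epsilon$. Moreover, no algorithm computes $\operatorname{bias}(L)$ up to any constant factor, even for $L\in\mathbf{RMM}$.*

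Indeed, one may take any $\epsilon<(p-q)/2$, and the ratio $\beta/\beta^{1+\gamma}$ is unbounded as $\beta\to0$.

The second consequence concerns the approach of [6]. By Lemma 2.3(3) and the Basic Variety Theorem proved there, $\mathbf{RMM}_p$ corresponds to a pseudovariety of lattice bimodules.

**Corollary 6.2.** *Let $\mathcal C$ be any class of languages with $\mathbf{RMM}_p\subseteq\mathcal C\subseteq\mathbf{RMM}_q$. Then the regular languages outside $\mathcal C$ are not recursively enumerable. If $\mathcal C$ is a basic variety, neither are the finite $\star$-generated reduced lattice bimodules outside the corresponding pseudovariety.*

Hence no such class is defined by a recursively enumerable list of conditions that can each be checked effectively on a given automaton or bimodule. This rules out effective lists of forbidden patterns, as well as effective lists of equations between $\omega$-terms.

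Finally, there is no computable bound on the size of the automata, even if we give up most of the bias.

**Corollary 6.3.** *Let $q'\in[q,p]$ be rational. There is no computable function $s$ such that every binary language in $\mathbf{RMM}_p$ with an $n$-state deterministic automaton is accepted with probability $q'$ by a KWQFA with at most $s(n)$ basis states.*

## 7 Conclusion and Future Work

We have shown that the optimal success probability of a KWQFA on a regular language cannot be computed or approximated. The basic varieties $\mathbf{RMM}_p$ with $p$ close to $1/2$ therefore admit no effective description, although they arise from a simple automaton model.

The constants $\beta_0$ and $\gamma$ depend on the soundness constant of Theorem 3.1, and our $\beta_0$ is very small. A natural next step is to locate the transition between the decidable and the undecidable levels of the hierarchy. In particular, our argument does not settle the case $p=2/3$.

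The proof also uses in an essential way that the non-halting part of the state is a single vector. It would be interesting to know whether the optimal success probability becomes computable for the mixed-state and probabilistic models of [12,18].

# Appendix

## A Details for Section 2

**Proof of Lemma 2.3.** (1) Given a KWQFA with initial state $q_0$, let $\Pi$ be the projection onto the span $H$ of the non-halting states. Let $Z$ be the projection onto the accepting states minus the projection onto the rejecting states. Put
$$\psi=\Pi T_\vdash q_0,\quad g_0=\langle T_\vdash q_0,ZT_\vdash q_0\rangle,\quad V_a=\Pi T_a|_H,\quad X_a=\Pi T_a^*ZT_a|_H,$$
where the last formula is also used for $a={\dashv}$. Since $\pm Z\le1-\Pi$, this is a contraction system. Summing over the halting times shows that (2.1) is the bias function.

Conversely, given a system with $H\neq0$ (which we may assume), declare the three summands of $H\oplus H\oplus H$ non-halting, accepting and rejecting. Put $V_\dashv=0$. For $a\in\Sigma\cup\{\dashv\}$ let $Z_a^\pm=(1-V_a^*V_a\pm X_a)/2\ge0$. The map
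$$(x,0,0)\mapsto\big(V_ax,\ (Z_a^+)^{1/2}x,\ (Z_a^-)^{1/2}x\big)$$
is an isometry, so it extends to a unitary $T_a$. Let $T_\vdash$ send the initial state to $(\psi,x_+,x_-)$, where $\|x_\pm\|^2=(1-\|\psi\|^2\pm g_0)/2$. This automaton always halts, and it accepts $w$ with probability $(1+g(w))/2$. So bias $2p-1$ yields probability $p$. The converse implication is immediate.

(2) The constant $1$ is obtained with $\psi=0$ and $g_0=1$. To negate a behaviour, negate $g_0$ and all operators $X$. For a convex combination, take the direct sum of the systems with initial vector $\bigoplus_i\sqrt{t_i}\,\psi_i$, and the corresponding convex combination of the constants $g_0$. The claim follows from these three facts.

(3) All languages in $\mathbf{RMM}$ are regular [15]. For the preimage under a morphism $h$, use the operators $V_{h(a)}$ and $X_{h(a)}$. For the derivative $u^{-1}Lv^{-1}$, replace $\psi$, $g_0$ and $X_\dashv$ by $V_u\psi$, $g_0+\langle\psi,X_u\psi\rangle$ and $X_v+V_v^*X_\dashv V_v$. Both constructions preserve the bias. $\square$

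**Proof of Lemma 2.4.** Every nonempty compact semigroup contains an idempotent, and an idempotent contraction is a projection. This proves (1).

For (2), choose a projection $P\in S$ of least rank. Let $V\in S$ and $h=PVP$. By (1), some projection is a limit of positive powers of $h$. It lies below $P$, so it equals $P$. Since $\|h^nx\|$ is non-increasing in $n$, the operator $h$ is isometric on the range of $P$.

As $V$ is a contraction, it follows that $V$ maps this range unitarily onto itself, and that $V^*Vx=x$ for all $x$ in it. Hence $V^*$ also preserves the range, and $VP=PV=h$. Finally, if $h^{n}\to P$ along a sequence of exponents, then $h^{n-1}P\to h^*$. Thus $h^*\in SP$. $\square$

**Proof of Lemma 2.5.** Work in $\mathbb C^{\ell+1}$ with coordinates $x_0,\dots,x_\ell$. Let $\psi=(1,0,\dots,0)$, and let $F$ project onto the last coordinate. The operator $V_a$ runs through $i=\ell,\dots,1$ in this order, and replaces $x_{i-1}$ and $x_i$ by their average whenever $a\in Y_i$. It is a product of projections.

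By the order of the averagings, $x_i$ stays $0$ until a subword in $Y_1\cdots Y_i$ has been read. Each averaging keeps the vector nonnegative and non-increasing, and decreases none of the tail sums $t_i=x_i+\dots+x_\ell$.

We claim that $t_i\ge10^{-i}$ once a subword in $Y_1\cdots Y_i$ has been read. This is clear for $i=0$. If it holds for $i$ and a letter from $Y_{i+1}$ is read afterwards, then $x_i\ge t_i/5$ just before $x_i$ and $x_{i+1}$ are averaged. Hence $t_{i+1}\ge10^{-i-1}$ from then on. For $i=\ell$ we obtain $x_\ell^2\ge10^{-8}$. $\square$

**Proof of Lemma 2.6.** Let $\Sigma=\{a_0,\dots,a_{n-1}\}$. For a binary word $x$, obtain $\pi(x)\in\Sigma^*$ by replacing each $1$ with $a_{i\bmod n}$, where $i$ is the total number of zeros before it, and then deleting the zeros. The language $L'=\pi^{-1}L$ is effectively regular.

A system for $L$ on $H$ yields a system for $L'$ on $\bigoplus_{i\in\mathbb Z/n}H$ with the same bias. It starts in the summand $0$. The letter $0$ shifts the summands cyclically, with $X_0=0$, and the letter $1$ acts on the summand $i$ as $a_i$ does. Conversely, $L$ is the preimage of $L'$ under the morphism $a_i\mapsto0^i10^{n-i}$, so Lemma 2.3(3) applies. $\square$

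## B Details for Section 3

**Proof of Proposition 3.6.** (1) Take a matrix colouring of small defect. Replacing $E_v^a$ by $E_v^a\oplus E_v^{a+1}\oplus E_v^{a+2}$, with indices modulo $3$, preserves the defect. So we may assume $\operatorname{tr}_d(E_v^a)=1/3$.

Use the space $\mathbb C\Omega\oplus M_d(\mathbb C)$, where $\Omega$ is a unit vector and $\langle X,Y\rangle=\operatorname{tr}_d(X^*Y)$. With $I$ the identity matrix, put
$$s_0=\Omega,\qquad s_z=\tfrac34\Omega-\tfrac{\sqrt3}{4}I,\qquad s_{(v,a,\sigma)}=\tfrac12\big(\Omega+\sigma\sqrt3\,E_v^a\big).$$
Then $\|s_j\|^2=\langle\Omega,s_j\rangle=\alpha_j$. For $j\ne0$, let $P_j$ be the projection onto $\mathbb Cs_j$, so that $P_j\Omega=s_j$.

Let $U_{k_{v,a}}$ and $G_{[v,a]}$ fix $\Omega$ and act on matrices by left and right multiplication with $2E_v^a-I$, respectively. Left and right multiplications commute. Let $G_{[i,j,k]}$ be $1$ minus twice the projection onto $\mathbb Cs_i$. This defines a unitary configuration.

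We have $U_{k_{v,a}}s_l=s_{l\cdot k_{v,a}}$ for $l\in J_v$. Moreover $\langle s_i,s_l\rangle=\Gamma(i,l)$ wherever $\Gamma$ is defined, except that on edges
$$\langle s_{(v,a,+)},s_{(v',a,+)}\rangle=\tfrac14+\tfrac34\operatorname{tr}_d(E_v^aE_{v'}^a).$$
Since $\mu$ has full support, this tends to $1/4$ as the defect tends to $0$. Hence the values of the local tests tend to their targets. The global tests have exactly their target values.

(2) Take an orthonormal basis consisting of $\Omega$ and vectors $e_{l,u}$, for tokens $l\ne0$ and $u\in W\cup\{\varepsilon\}$. Let $P_l$ project onto $\mathbb C(\Omega+e_{l,\varepsilon})$. Let $U_k$ exchange $e_{l,\varepsilon}$ with $e_{l,k}$ for all $l$, and fix the other basis vectors. Then $U_uP_l\Omega=(\Omega+e_{l,u})/2$.

Let $G_\tau$ be diagonal. Its entry at $\Omega$ is $m(\tau,0,\varepsilon)/5$, and for each type $(\tau,l,u)$ with $l\ne0$ its entry at $e_{l,u}$ is
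$$\big(4m(\tau,l,u)-m(\tau,0,\varepsilon)\big)/5 .$$
If $\tau$ is global, use the entry at $e_{l,\varepsilon}$ for all $e_{l,u}$, so that $G_\tau$ commutes with every $U_k$. All remaining entries are $0$. The entries lie in $[-1,1]$, and the value function is $m/5$. $\square$

**Proof of Proposition 3.7.** Consider a far instance and a configuration with value function $f$. We construct a strategy and bound its losing probability by the distance between $f$ and $m$.

*(1) The strategy.* Put $s_j=P_j\Omega$, and for $j\neq0$ put
$$x_j=\frac{s_j-\alpha_j\Omega}{\sqrt{\alpha_j(1-\alpha_j)}}.$$
We abbreviate $x_{(v,a,+)}$ to $x_{v,a}$. The state is $\Psi=-x_z/\|x_z\|$, or any unit vector if $x_z=0$.

Given contractions $R_1,R_2$, put $Z_a=(2+R_a+R_a^*)/4$, so that $0\le Z_a\le1$. Then
$$M^1=Z_1,\qquad M^2=(1-Z_1)Z_2(1-Z_1),\qquad M^3=1-M^1-M^2$$
form a POVM, because $M^2\le(1-Z_1)^2\le1-Z_1$. Let $(A_v^a)_a$ be this POVM for $R_a=U_{k_{v,a}}$, and let $(B_v^a)_a$ be the one for $R_a=G_{[v,a]}$. The global observables are Hermitian and commute with all $U_k$, hence also with all $U_k^*$. So we have defined a strategy.

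*(2) Conventions.* Fix an edge $e=vv'$. Let $\Theta_e$ be the set of types whose test is global or of kind (a) or (b) at $v$ or $v'$, or of kind (c) at $e$. Its size is bounded by an absolute constant $t_0$. Put
$$\eta_e=\max_{\theta\in\Theta_e}|f(\theta)-m(\theta)|.$$
We write $\approx$ and $\lesssim$ for equalities and inequalities that hold up to an error $O(\eta_e^{\,c})$, with absolute constants and $0<c\le1$. We aim to show that the losing probability on $e$ is $\approx0$, so we may assume $\eta_e\le1/8$. Below, all tokens and tests are among those occurring in $\Theta_e$. We use two facts.

- **(F1)** If $R$ is a contraction and $\operatorname{Re}\langle x,Rx\rangle\approx\|x\|^2$, then $Rx\approx x\approx R^*x$. Indeed, both squared distances are at most $2\|x\|^2-2\operatorname{Re}\langle x,Rx\rangle$. The same bound shows that $U_k^*\Omega=\Omega$ holds exactly.
- **(F2)** Let $G$ be an observable, and let $1/2\le\|s\|\le1$ and $\|s'\|\le1$. If $\langle s,Gs\rangle\approx-\|s\|^2$, then
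$$\langle s',Gs'\rangle\lesssim\|s'\|^2-2|\langle s,s'\rangle|^2/\|s\|^2 .$$
Indeed, $Gs\approx-s$ by (F1). Writing $s'=ts+r$ with $r\perp s$, we obtain $\langle s',Gs'\rangle\lesssim-|t|^2\|s\|^2+\|r\|^2$, which is the stated bound.

*(3) Norms.* The type $([j,0,\varepsilon],j,\varepsilon)$ has target $-\alpha_j$. Hence $\|s_j\|^2\ge\alpha_j-\eta_e$, and in particular $\|\Omega\|\approx1$.

Let $j\ne0$. As $P_j$ is a projection, $\|s_j\|^2=\langle\Omega,s_j\rangle$; call this number $t$. The test $[0,j,\varepsilon]$ has target $-1$ on the token $0$ and target $\alpha_j-2\alpha_j^2$ on the token $j$. So (F2), with $s=\Omega$ and $s'=s_j$, gives $\alpha_j-2\alpha_j^2\lesssim t-2t^2$. Equivalently,
$$(t-\alpha_j)(2t+2\alpha_j-1)\lesssim0 .$$
The second factor is at least $3/4$, so $t\approx\alpha_j$. It follows that $\|x_j\|\approx1$ and $\langle\Omega,x_j\rangle\approx0$.

*(4) Inner products.* Let $[i,j,k]$ be a local test with $i,j\ne0$. Its target on the unmoved token $i$ is $-\alpha_i\approx-\|s_i\|^2$. So (F2), with $s=s_i$ and $s'=U_ks_j$, gives
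$$\alpha_j-2\Gamma(i,j\cdot k)^2/\alpha_i\;\lesssim\;\alpha_j-2|\langle s_i,U_ks_j\rangle|^2/\alpha_i .$$
Since $\Gamma\ge0$, we get $\operatorname{Re}\langle s_i,U_ks_j\rangle\lesssim\Gamma(i,j\cdot k)$. Using $U_k\Omega=U_k^*\Omega=\Omega$ and step (3), this becomes
$$\alpha_i\alpha_j+\sqrt{\alpha_i(1-\alpha_i)\,\alpha_j(1-\alpha_j)}\;\operatorname{Re}\langle x_i,U_kx_j\rangle\;\lesssim\;\Gamma(i,j\cdot k). \tag{B.1}$$

If $\Gamma(i,j\cdot k)=0$, then (B.1) says $\operatorname{Re}\langle x_i,U_kx_j\rangle\lesssim-1$, and hence $U_kx_j\approx-x_i$. Take $j=(v,b,+)$. With $k=\varepsilon$ and $i=(v,b,-)$, we get $x_{(v,b,-)}\approx-x_{v,b}$. With $k=k_{v,a}$ and $i=(v,b,-\chi_{ab})$, we then get
$$U_{k_{v,a}}x_{v,b}\approx\chi_{ab}\,x_{v,b}. \tag{B.2}$$

The cases of (B.1) with $k=\varepsilon$ and $\Gamma(i,j)=1/4$ give, for $a\ne b$,
$$\operatorname{Re}\langle x_{v,a},x_{v,b}\rangle\lesssim0,\qquad\operatorname{Re}\langle x_z,x_{v,a}\rangle\lesssim-\tfrac1{\sqrt3},\qquad\operatorname{Re}\langle x_{v,a},x_{v',a}\rangle\lesssim0. \tag{B.3}$$
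By the first two inequalities, $\|\sqrt3\,x_z+\sum_bx_{v,b}\|^2\lesssim3+3-6=0$. Therefore
$$\Psi\approx\tfrac1{\sqrt3}\sum_bx_{v,b}. \tag{B.4}$$

*(5) Global tests.* Let $G=G_{[v,a]}$. Its target on the token $0$ is $1$, so $G\Omega\approx\Omega$ by (F1). Since $s_{(v,b,+)}=(\Omega+x_{v,b})/2$, its value on the token $(v,b,+)$ is $\approx(1+\langle x_{v,b},Gx_{v,b}\rangle)/4$. Comparing with the target and applying (F1) to $\chi_{ab}G$ gives
$$G_{[v,a]}x_{v,b}\approx\chi_{ab}\,x_{v,b}. \tag{B.5}$$

*(6) The losing probability.* By (B.2), (B.5) and (F1), both players' operators satisfy $Z_ax_{v,b}\approx\delta_{ab}x_{v,b}$, and hence $M^ax_{v,b}\approx\delta_{ab}x_{v,b}$. Together with (B.4) this yields
$$A_v^a\Psi\approx x_{v,a}/\sqrt3\approx B_v^a\Psi,$$
and the same holds at $v'$. Thus the answers to equal questions agree with probability $\approx1$. The answers to $v$ and $v'$ agree with probability $\approx\frac13\sum_a\operatorname{Re}\langle x_{v,a},x_{v',a}\rangle$, which is $\lesssim0$ by (B.3).

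Hence, given the edge $e$, the strategy loses with probability at most $C_0\eta_e^{\,c}$, for absolute constants $C_0$ and $c\in(0,1]$. The instance is far, so Jensen's inequality gives
$$\epsilon_1\le C_0\Big(\sum_e\mu(e)\eta_e\Big)^c .$$
Put $\nu(\theta)=t_0^{-1}\sum_{e:\,\theta\in\Theta_e}\mu(e)$ and $\delta=t_0^{-1}(\epsilon_1/C_0)^{1/c}$. Then $\sum_\theta\nu(\theta)\le1$, and every value function satisfies
$$\sum_\theta\nu(\theta)\,|m(\theta)-f(\theta)|\ge\delta. \tag{B.6}$$

*(7) Separation.* The value functions take values in $[-1,1]$. They form a convex set, by direct sums, and this set is closed under negation, by negating all $G_\tau$. The left side of (B.6) is the maximum of $\sum_\theta\omega_\theta(m(\theta)-f(\theta))$ over the box $|\omega_\theta|\le\nu(\theta)$. By the minimax theorem, a single $\omega$ in this box satisfies $\sum_\theta\omega_\theta(m(\theta)-f(\theta))\ge\delta$ for all $f$. Take $\rho=\sup_f\sum_\theta\omega_\theta f(\theta)$. $\square$

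## C Details for Section 4

**Proof of Lemma 4.3.** The automaton stores the numbers $b_i$. It also stores, for each of the at most $N$ finished rounds, its type or the fact that it is not well-formed, and it stores the final sign once this has been read. A sink for this second component records that the input can no longer become complete.

Within the current round, the automaton remembers which of the following describes the letters read so far:

- a word in $W^*$;
- a word in $W^*c_l^+$, together with $l$;
- a word in $W^*c_l^+k$, together with $l$ and $k\in W$;
- a word in $W^*c_l^+WWW^*$, together with $l$;
- none of these.

These data determine membership in $L_N$. Each $b_i$ changes at most once, the list of finished rounds only grows, and within a round the state can only move down the list above. Hence all cycles are self-loops, and the language is $\mathcal R$-trivial by [9]. $\square$

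**Proof of Proposition 4.4.** Call a function on rounds a *round function* if it has the form $w\tau\mapsto\langle V_w\psi,G_\tau V_w\psi\rangle$, with $\|\psi\|\le1$, contractions $V_a$ for $a\in W\cup C$, and observables $G_\tau$. Round functions are closed under convex combinations and include the constant $1$.

*(1) Products.* Let $f_1,\dots,f_N$ be round functions, realized on spaces $H_1,\dots,H_N$. Let $s\colon\{+,-\}\to\{1,-1\}$ be any map. We claim that the function equal to $s(\sigma)\prod_if_i(r_i)$ on complete words, and to $0$ on all other words, is a bias function.

Take one copy of $H_1\otimes\dots\otimes H_N$ for each prefix $y$ of a word in $T^N\{+,-\}$. Start in the copy $\varepsilon$ with the tensor product of the initial vectors. The letters act as follows.

- A letter from $O$ acts as the identity.
- A letter from $W\cup C$ acts on the factor $H_{|y|+1}$ of the copy $y$ if $|y|<N$, and as $0$ otherwise.
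- A letter $a\in T\cup\{+,-\}$ maps the copy $y$ identically to the copy $ya$ if that copy exists, and to $0$ otherwise.

All these maps are contractions. Put $g_0=0$ and $X_a=0$. Let $X_\dashv$ be $s(\sigma)G_{\tau_1}\otimes\dots\otimes G_{\tau_N}$ on the copy $\tau_1\cdots\tau_N\sigma$, and $0$ on the other copies. This system has the required behaviour.

*(2) The main term.* A unitary configuration defines a round function: start with $\Omega$, and let $k$ act as $U_k$ and $c_l$ as $P_l$. On a well-formed round, this function equals the value of the type of the round. Indeed, moves fix $\Omega$, each $P_l$ is idempotent, and trailing moves do not affect a global test.

By step (1) and Proposition 3.6, we therefore obtain a bias function $g_{\rm main}$ in each of the following two situations.

- For a colourable instance, put $t=1$. We can achieve $|g_{\rm main}-\varphi|\le1/(4K)$ on all words that are not faulty.
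- For an arbitrary instance, put $t=5^{-N}$. We can achieve $g_{\rm main}=t\varphi$ on all words that are not faulty.

*(3) Detecting faults.* Choose a subset $S\subseteq W\cup C$ uniformly at random, and independently one of the following five patterns:
$$(C\cap S)(C\setminus S),\qquad CWC,\qquad(C\cap S)\,T_1,\qquad C\,(W\cap S)\,T_2,\qquad CWW\,T_3 .$$
Here $T_3$ is the set of local tests, $T_2$ is the set of local tests $[i,j,k]$ with $k\notin S$, and $T_1$ is the set of tests $\tau$ with $c_l\notin S$ for all $l\in J(\tau)$.

A well-formed round contains none of these patterns as a scattered subword. Let $w\tau$ be a round that is not well-formed. If $w$ contains two distinct letters from $C$, the first pattern occurs with probability at least $1/4$ over $S$. If $w$ has a subword in $CWC$, the second pattern occurs. Otherwise $w\in W^*c_l^+u$ with $u\in W^*$, and one of three cases applies.

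- If $l\notin J(\tau)$, the third pattern occurs with probability at least $1/16$, since $|J(\tau)|\le3$.
- If $\tau=[i,j,k]$ and $u$ is a single letter different from $k$, the fourth pattern occurs with probability at least $1/4$.
- If $\tau$ is local and $|u|\ge2$, the fifth pattern occurs.

Apply Lemma 2.5 with $G_\tau=V_\tau^*FV_\tau$, and average over the random choices. This gives a round function $d\ge0$ that vanishes on well-formed rounds and is at least $10^{-8}/80\ge\kappa$ on all other rounds. By step (1) and Lemma 2.3(2), there is a bias function $g_{\rm det}$ that equals $\frac1N\sum_id(r_i)$ on complete words and $0$ on the others. It is at least $\kappa/N$ on faulty words and vanishes on all other words.

*(4) Offsets.* Each $b_i$ is the behaviour of a one-dimensional system. Take $\psi=1$ and $g_0=X_\dashv=0$. Put $(V_a,X_a)=(0,\pm1)$ for $a=o_{i,\pm}$, and $(V_a,X_a)=(1,0)$ for all other letters. Hence $n/(2K)$ is a bias function.

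*(5) Assembly.* Put $\lambda=\kappa/(8N)$. By Lemma 2.3(2),
$$g=\lambda\Big(2t\cdot\frac{n}{2K}+g_{\rm main}-\frac{t}{2K}\Big)-\frac12\,g_{\rm det}$$
is a bias function. On faulty words, $g\le3\lambda-\kappa/(2N)=-\lambda$. On all other words,
$$g=\frac{\lambda t}{K}\Big(n+K\varphi-\frac12\Big)+\lambda\,(g_{\rm main}-t\varphi).$$
Since $n+K\varphi$ is an integer, $g$ has bias $\lambda t/(4K)$ on $L_N$ in both situations of step (2). This is positive in the second situation, and equals $\kappa/(32NK)$ in the first. $\square$

**Proof of Proposition 4.5.** Suppose that the behaviour $g$ of a contraction system on $H$ has bias $\beta>0$ on $L_N$.

*(1) The system computes a multiple of $\varphi$.* For each $i\le2K$, apply Lemma 2.4(2) to the closed monoid generated by $V_{o_{i,+}}$ and $V_{o_{i,-}}$, and call the resulting projection $\Pi_i$. Let $b$ be a sign. The inverse $h$ of $V_{o_{i,b}}\Pi_i$ in the associated group satisfies $hV_{o_{i,b}}=\Pi_i$. Hence there is a sequence of words $y\in o_{i,b}\{o_{i,+},o_{i,-}\}^*$ with $V_y\to\Pi_i$. Passing to a subsequence, $X_y$ converges to some operator $X_{i,b}$.

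Put $\psi_0=\psi$, $\psi_i=\Pi_i\psi_{i-1}$ and $\psi'=\psi_{2K}$. These vectors do not depend on the signs. Write $\langle\psi_{i-1},X_{i,b}\psi_{i-1}\rangle=a_i+b\,\xi_i$ with real numbers $a_i,\xi_i$.

Let $x$ be a complete, non-faulty word without letters from $O$. Choose signs $b_1,\dots,b_{2K}$, and prefix $x$ with the corresponding words $y_1\cdots y_{2K}$. By (2.1), the values of $g$ on these words converge to $e(x)+\sum_ib_i\xi_i$, where
$$e(x)=g_0+\sum_ia_i+\langle\psi',(X_x+V_x^*X_\dashv V_x)\psi'\rangle .$$
Membership of these words in $L_N$ depends only on $x$ and on $n=\sum_ib_i$. Average over all sign sequences with sum $n$, and put $\xi=\frac1{2K}\sum_i\xi_i$. For every even $n\in[-2K,2K]$ we obtain
$$e(x)+\xi n\ge\beta\quad\text{if }n+K\varphi(x)\ge1,\qquad e(x)+\xi n\le-\beta\quad\text{otherwise}.$$
Let $n$ be the even one of the integers $-K\varphi(x)$ and $-K\varphi(x)-1$. The second inequality applies to $n$ and the first to $n+2$. Consequently
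$$\xi\ge\beta\qquad\text{and}\qquad|e(x)-\xi K\varphi(x)|\le2\xi .$$

Now let $r=r_1\cdots r_N$ be a product of well-formed rounds, and compare $x=r{+}$ with $x=r{-}$. The contributions from halting during $r$ cancel. With the observable
$$F=\tfrac12\big(X_++V_+^*X_\dashv V_+\big)-\tfrac12\big(X_-+V_-^*X_\dashv V_-\big),$$
we get
$$\Big|\langle V_r\psi',FV_r\psi'\rangle-\xi K\prod_im(r_i)\Big|\le2\xi. \tag{C.1}$$

*(2) Averaging over moves.* Apply Lemma 2.4(2) to the closed monoid $S$ generated by the $V_k$ with $k\in W$. Let $P$ be the resulting projection, and equip the compact group $SP$ with its Haar probability measure. For each token $l\ne0$, choose a projection $Q_l$ that is a limit of positive powers of $V_{c_l}$, and put $Q_0=1$.

For a type $\theta=(\tau,l,u)$ and $h,h'\in SP$, define
$$V_\theta(h,h')=\begin{cases}V_\tau V_uQ_l\,h&\text{if $\tau$ is local},\\ V_\tau\,h'Q_l\,h&\text{if $\tau$ is global}.\end{cases}$$
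Each of these operators is a limit of operators $V_r$, where $r$ ranges over well-formed rounds of type $\theta$. Define a linear map on $\operatorname{End}(H)$ by
$$\Phi_\theta(Z)=\iint V_\theta(h,h')\,Z\,V_\theta(h,h')^*\,dh\,dh' .$$
Take limits in (C.1) and integrate independently in each round. With $\operatorname{Tr}$ the unnormalized trace, all types $\theta_1,\dots,\theta_N$ then satisfy
$$\Big|\operatorname{Tr}\big(F\,\Phi_{\theta_N}\cdots\Phi_{\theta_1}(\psi'\psi'^*)\big)-\xi K\prod_im(\theta_i)\Big|\le2\xi. \tag{C.2}$$

*(3) A single round is a configuration.* We claim that for every unit vector $x\in H$ and every observable $F'$, the map $\theta\mapsto\operatorname{Tr}(F'\Phi_\theta(xx^*))$ is the value function of a configuration. This is clear if $P=0$, so assume $P\ne0$. Put
$$R=\int h\,xx^*h^*\,dh,\qquad F_\tau=V_\tau^*F'V_\tau,\qquad\bar F_\tau=\int h^*F_\tau h\,dh .$$
The operators $R$ and $\bar F_\tau$ are supported on the range of $P$. By invariance of the Haar measure they commute with $SP$. Since $P$ commutes with $S$, they commute with every $V_k$.

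Take the space $\{Y\in\operatorname{End}(H)\mid YP=Y\}$ with the inner product $\operatorname{Tr}(Y^*Y')$, and define
$$\Omega=R^{1/2},\qquad P_lY=Q_lY,\qquad U_kY=V_kY(V_kP)^*,\qquad G_\tau Y=\begin{cases}F_\tau Y&\text{if $\tau$ is local},\\ \bar F_\tau Y&\text{if $\tau$ is global}.\end{cases}$$
Then $\|\Omega\|^2=\operatorname{Tr}R\le1$, the $P_l$ are projections, the $U_k$ are contractions, and the $G_\tau$ are observables. We have $U_k\Omega=\Omega$, because $R^{1/2}$ commutes with the unitary $V_kP$ of the range of $P$. A global $G_\tau$ commutes with $U_k$, because $\bar F_\tau$ commutes with $V_k$. So this is a configuration.

Right multiplication by $(V_kP)^*$ is an isometry of our space, and it commutes with left multiplications. Hence the value at $\theta=(\tau,l,u)$ is $\operatorname{Tr}(Q_lV_u^*F_\tau V_uQ_lR)$ if $\tau$ is local, and $\operatorname{Tr}(Q_l\bar F_\tau Q_lR)$ if $\tau$ is global. In both cases it equals $\operatorname{Tr}(F'\Phi_\theta(xx^*))$, which proves the claim.

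*(4) Iteration.* Take $\omega$ and $\rho$ from Proposition 3.7, and put $\Phi=\sum_\theta\omega_\theta\Phi_\theta$. This map preserves Hermitian operators. By step (3), $|\operatorname{Tr}(F'\Phi(xx^*))|\le\rho$ for all observables $F'$ and unit vectors $x$. In terms of the trace norm, this says $\|\Phi(xx^*)\|_1\le\rho$. The spectral decomposition then gives $\|\Phi(Z)\|_1\le\rho\|Z\|_1$ for all Hermitian $Z$. Therefore
$$|\operatorname{Tr}(F\,\Phi^N(\psi'\psi'^*))|\le\rho^N .$$

Multiply the difference inside (C.2) by $\prod_i\omega_{\theta_i}$, and sum over all sequences of types. Since $\sum_\theta|\omega_\theta|\le1$ and $\sum_\theta\omega_\theta m(\theta)\ge\rho+\delta$, we obtain
$$\xi K(\rho+\delta)^N-2\xi\le\rho^N .$$
By the choice of $D$, we have $K(\rho+\delta)^N\ge(D\delta)^N\ge4$. As $\rho\le1$, it follows that
$$\beta\le\xi\le\frac2K\Big(\frac{\rho}{\rho+\delta}\Big)^N\le\frac{2}{K(1+\delta)^N}.\qquad\square$$

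## D Details for Section 6

**Proof of Corollary 6.2.** In Theorem 5.1, the Turing machine fails to halt iff $L\notin\mathcal C$. This proves the first claim. For the second, it suffices to compute from a regular language $L$ a bimodule that lies in the pseudovariety iff $L\in\mathcal C$.

Let $\mathcal D$ be the finite set of two-sided derivatives of $L$, and let $M$ be its syntactic monoid. The map $\iota(w)=\{Y\in\mathcal D\mid w\in Y\}$ embeds $M$ into the power set of $\mathcal D$. Let $\Lambda$ be the lattice generated by its image together with $\emptyset$ and $\mathcal D$. The actions
$$u\triangleright d=\{Y\mid u^{-1}Y\in d\},\qquad d\triangleleft u=\{Y\mid Yu^{-1}\in d\}$$
make $(M,\Lambda)$ a lattice bimodule. It is $\star$-generated and $\star$-embedded, and hence reduced [6, Section 2].

Every complete lattice morphism $\pi\colon\Lambda\to2$ tests membership of a fixed $Y\in\mathcal D$. To see this, choose $Y$ in $\bigcap\pi^{-1}(1)$ but outside $\bigcup\pi^{-1}(0)$. Moreover, every morphism from a free monoid to $M$ lifts to $\Sigma^*$. So $(M,\Lambda)$ recognizes precisely the homomorphic preimages of derivatives of $L$. By [6, Section 5], it lies in the pseudovariety iff all these languages lie in $\mathcal C$, that is, iff $L\in\mathcal C$. $\square$

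**Proof of Corollary 6.3.** Suppose that $s$ exists. Given a Turing machine, compute the binary language $L$ of Theorem 5.1, with an $n$-state automaton.

The KWQFA with at most $s(n)$ basis states form a finite union of compact semialgebraic sets. The probability of answering a fixed word correctly is a polynomial in the real and imaginary parts of the matrix entries. By Tarski's theorem, we can therefore decide for each $\ell$ whether one of these automata answers all words of length at most $\ell$ correctly with probability at least $q'$.

Search for an $\ell$ for which the answer is negative. If the machine halts, no such $\ell$ exists, by the assumption on $s$. If it does not halt, then $L\notin\mathbf{RMM}_{q'}$, and such an $\ell$ exists by compactness. Thus the non-halting machines would be recursively enumerable, a contradiction. $\square$
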